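# Analyticity of the electron mass shell in non-relativistic QED

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study one electron minimally coupled to the quantized radiation field, with an ultraviolet cutoff and no infrared regularization. For small charge, with or without spin, we prove that the mass shell is jointly analytic in the charge and the momentum. The renormalized mass is therefore a convergent power series in the fine-structure constant, without logarithms. For the spinless electron we prove analyticity near zero momentum for every value of the charge. We also show that its renormalized mass is always finite, with an explicit upper bound.

## 1. Introduction

### The model

Let $\mathcal F$ be the bosonic Fock space over $\mathfrak h=L^2(\mathbb R^3\times\{1,2\})$, with vacuum $\Omega$. Put $H_f=d\Gamma(|k|)$, $P_f=d\Gamma(k)$ and $\phi(f)=a(f)+a^*(f)$.

The ultraviolet cutoff $\kappa$ is a real, bounded, radial function supported in $|k|\le\Lambda$. The *sharp cutoff* is $\kappa=(2\pi)^{-3/2}1_{|k|\le\Lambda}$. With real transverse polarization vectors $\epsilon(k,\lambda)$, set
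$$G=\frac{\kappa\,\epsilon}{\sqrt{2|k|}},\qquad A=\phi(G),\qquad B=\phi(-ik\times G).$$
The Pauli–Fierz Hamiltonian at total momentum $P$ acts on $\mathbb C^n\otimes\mathcal F$:
$$H(P)=\mu\Big[\tfrac12(P-P_f+eA)^2+e\,\mathbf s\cdot B\Big]+H_f. \tag{1}$$
Here $e$ is the charge and $1/\mu$ is the bare mass. Either $n=1$ and $\mathbf s=0$, or $n=2$ and $2\mathbf s$ is the vector of Pauli matrices. We write $\alpha=e^2/4\pi$.

The mass shell and the renormalized mass are
$$E(e,\mu,P)=\inf\operatorname{spec}H(P),\qquad m_{\rm eff}(e)^{-1}=\partial_{P_1}^2E(e,1,0).$$
Ordinary perturbation theory does not apply. The energy $E$ is the edge of a continuum, and it is not an eigenvalue when $e\nabla_PE\ne0$ [HH].

### Previous results

*Small charge.* Bach, Chen, Fröhlich and Sigal [BCFS] constructed the renormalized mass. Chen [C] proved, with spin, that $E$ is $C^2$ for $|P|<1/3$. Fröhlich and Pizzo [FP] proved Hölder continuity of the second radial derivative. They anticipated an asymptotic expansion of the mass "in powers and, probably, logarithms" of $\alpha$.

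Analyticity is known at weak coupling for the scalar Nelson model [AH] and for neutral atoms with dipole coupling [FFS, BFFS]. These results do not cover (1).

*Arbitrary charge.* Convexity of $\mu P^2/2-E$ gives differentiability almost everywhere. Without spin, $E$ is minimal at $P=0$, and $H(0)$ has a unique ground state [Hi, HS].

Futakuchi [Fu] recently proved the lower bound $m_{\rm eff}\ge\Lambda^{8/7-\varepsilon}$ for the spinless model with a large sharp cutoff. He defines the mass by a limsup, because twice differentiability is not available. He records as unknown its finiteness at general coupling, any upper bound on its growth in $\Lambda$, and its continuity in $\Lambda$.

### New results

**Theorem A (spin 0 or ½, small charge).** For every $p_*<1$ there is $\varepsilon>0$ such that $E$ extends holomorphically to
$$|e|<\varepsilon,\qquad|\mu-1|<\varepsilon,\qquad \operatorname{dist}\big(P,\{p\in\mathbb R^3:|p|\le p_*\}\big)<\varepsilon .$$
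In particular, $E(e,1,P)$ and $m_{\rm eff}$ are convergent power series in $\alpha$ near $\alpha=0$.

**Theorem B (spin 0, arbitrary charge).** For every $e_*\in\mathbb R$, $E$ extends holomorphically to a neighbourhood of $(e_*,1,0)$. The mass $m_{\rm eff}$ is real analytic on all of $\mathbb R$, and
$$1\le m_{\rm eff}(e)\le1+2\Big(\sqrt{E(e,1,0)}+|e|g_0\Big)^2\le 1+C_\kappa e^2,\qquad g_0^2=\frac13\int\frac{\kappa^2}{|k|^2}\,dk. \tag{2}$$

**Corollary C (spin 0, sharp cutoff).**

1. $m_{\rm eff}(e,\Lambda)$ is real analytic on $\mathbb R\times(0,\infty)$.
2. At fixed $e$, $m_{\rm eff}=O(\Lambda^{12/7})$ as $\Lambda\to\infty$.
3. For $e\neq0$ there is $\iota\in(0,\infty)$ such that a bare mass producing a prescribed physical mass $m_{\rm phys}$ exists if and only if $m_{\rm phys}\ge\iota\Lambda$.

The "only if" in part 3 is Futakuchi's theorem, and part 3 is the only statement that relies on [Fu]. At large charge we make no claim with spin, and no analyticity claim far from $P=0$.

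### Method

We use the scheme of Dybalski and Pizzo [DP], which builds on [P]. Photons are added one momentum shell at a time. The shell is treated as a direct integral, and resolvent bounds on half-planes are propagated by the maximum principle. The decisive fact is that the centred velocity $\Gamma=\nabla_PH-\nabla_PE$, placed between resolvents, is less singular than power counting predicts. In [DP] this controls two derivatives of the ground state of the Nelson model, up to a small power of the infrared cutoff.

We run the scheme for complex parameters. The bound on $\Gamma$ then needs no induction of its own. For $g=(H-E+\tau)^{-1}$ we have $g\Gamma g=-\nabla_Pg$, so Cauchy's estimate bounds two resolvents at the price of one. As in the non-self-adjoint iteration of [BBP], constants may grow geometrically with the number of shells.

## 2. Preliminaries

Fix $b\ge1$ and $\gamma\in(0,1/8]$. **Constants $c,C,c_0,c_1,C_1$ depend only on $\kappa,b,\gamma$.** Dot products are bilinear, $|\cdot|$ is the Hermitian norm on $\mathbb C^3$, and $\nabla=\nabla_P$. Call $u=(e,\mu)$ *admissible* if $|e|\le b$, $|\operatorname{Im}e|\le c_0$ and $|\mu-1|\le c_0$.

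For $0\le\sigma\le1$, let $\mathcal H_\sigma$ be $\mathbb C^n$ tensored with the Fock space of photons with $|k|\ge\sigma$. Define $H_\sigma(P)$ on it by (1), keeping only these photons. For $p\in\mathbb R^3$ put
$$Y_p=(1+H_f+|P_f+p|^2)^{1/2},\qquad Y=Y_0,\qquad V(P)=\nabla H_\sigma(P)=\mu(P-P_f+eA).$$
We use the standard bound
$$\|a^\#(f)\psi\|\le\||k|^{-1/2}f\|\,\|H_f^{1/2}\psi\|+\|f\|\,\|\psi\|.\tag{3}$$
For small $c_0$, admissible $u,u'$, complex $|P|\le2$, and all $p,\sigma$, it gives
$$\begin{gathered}\|Y_p^{-1}H_\sigma(P-p)Y_p^{-1}\|+\|V_j(P-p)Y_p^{-1}\|\le C,\qquad \operatorname{Re}H_\sigma(P-p)\ge cY_p^2-C,\\ \|Y_p^{-1}\big(H_\sigma(u,P-p)-H_\sigma(u',P-p)\big)Y_p^{-1}\|\le C|u-u'|.\end{gathered}\tag{4}$$
To see the lower bound, first take $u$ real and use
$$\|(P_f+p)\psi\|^2\le2\|(P_f+p-eA)\psi\|^2+C\|(H_f+1)^{1/2}\psi\|^2 .$$
The terms containing $P$ or $B$ are $O(\|\psi\|\,\|Y_p\psi\|)$. The last line of (4) extends the bound to complex $u$.

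Thus $H_\sigma$ is a holomorphic family of m-sectorial operators with form domain $D(Y)$. Its operator domain does not depend on $P$. For real parameters that domain is $D(Y^2)$ [LMS1, Hi].

If $\operatorname{Re}T\ge cX^2-C$ and $\|T^{-1}\|\le m$, testing on $T^{-1}\psi$ gives
$$\|XT^{-1}\|^2\le Cm(1+m).\tag{5}$$

For real parameters,
$$\inf\operatorname{spec}H_\sigma(P)\to E(e,\mu,P)\qquad(\sigma\to0).\tag{6}$$
Indeed, under $\psi\mapsto\psi\otimes\Omega$ the forms of $H_\sigma$ and $H$ differ by the constant $\frac12\mu e^2\|G1_{|k|<\sigma}\|^2$. The union of these increasing subspaces of $D(Y)$ is a form core.

## 3. The induction

Let $U$ be an open polydisc of admissible parameters with real centre. Let $S\subset\mathbb R^3$ be a closed ball about $0$ of radius in $[0,1)$. For $0<d\le1$ put
$$\mathcal D_d=U\times\{P\in\mathbb C^3:\operatorname{dist}(P,S)<d\}.$$

**Definition.** The triple $(\sigma,d,M)$ is *controlled* if there is a holomorphic function $E_\sigma$ on $\mathcal D_d$ with the following two properties at every point of $\mathcal D_d$.

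**(H1)** $E_\sigma$ is an isolated eigenvalue of $H_\sigma$ with Riesz projection of rank $n$, and
$$\|(H_\sigma(P)-E_\sigma(P)-z)^{-1}\|\le M/|z|\qquad(\operatorname{Re}z\le\gamma\sigma,\ z\ne0).$$

**(H2)** For all $p\in\mathbb R^3$,
$$\|(H_\sigma(P-p)-E_\sigma(P)-z)^{-1}\|\le M/|z|\qquad(\operatorname{Re}z\le-|p|,\ z\ne0).$$

Every resolvent bound includes the assertion that the resolvent exists. For real parameters, (H1) implies $E_\sigma=\inf\operatorname{spec}H_\sigma$.

### 3.1 Recentring

It suffices to verify such bounds around an approximate eigenvalue. Put
$$\Sigma_\sigma=\{z:\operatorname{Re}z\le2\gamma\sigma,\ |z|\ge\gamma\sigma/2\}.$$

**Lemma 1.** Let $0<\sigma\le\gamma\delta$ and $2\delta<d$. Let $\tilde E$ be holomorphic on $\mathcal D_d$ with $|\nabla\tilde E|\le1-4\gamma$. Suppose that on $\mathcal D_d$:

(i) $\|(H_\sigma(P)-\tilde E(P)-z)^{-1}\|\le N/|z|$ for $z\in\Sigma_\sigma$, and the Riesz projection $Q$ for the circle $|z|=\gamma\sigma/2$ has rank $n$;

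(ii) $\|(H_\sigma(P-p)-\tilde E(P)-\eta-z)^{-1}\|\le N/|z|$ for $\operatorname{Re}z\le-|p|$, $|z|\ge\delta$ and $|\eta|\le\sigma$.

Then $(\sigma,d-2\delta,N/\gamma)$ is controlled, with $|E_\sigma-\tilde E|\le\sigma$ and $|\nabla E_\sigma-\nabla\tilde E|\le\sigma/\delta$.

*Proof.* Both $Q$ and $E_\sigma:=n^{-1}\operatorname{tr}(H_\sigma Q)$ are holomorphic. We claim that
$$(H_\sigma-E_\sigma)Q=0.\tag{7}$$
This is clear for $n=1$. For $n=2$ we use Kramers degeneracy, as in [LMS2]. Let $\Theta$ be complex conjugation of momentum-space wave functions, followed by the second Pauli matrix. Then $\Theta^2=-1$. Moreover $\Theta$ commutes with $A,P_f,H_f$ and anticommutes with $B$ and $\mathbf s$. For real parameters all eigenspaces therefore have even dimension, which gives (7). The identity theorem extends (7) to the convex set $\mathcal D_d$.

Hence $|E_\sigma-\tilde E|<\gamma\sigma/2$, and $w(H_\sigma-E_\sigma-w)^{-1}$ has a removable singularity at $w=0$. Write $z=w+E_\sigma-\tilde E$. For $z\in\Sigma_\sigma$ we have $|w|\le2|z|$, so this function has norm at most $2N$. By the maximum principle the same holds inside the circle. This proves (H1) on $\mathcal D_d$ with constant $2N$.

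Cauchy's estimate gives the gradient bound on $\mathcal D_{d-\delta}$. In particular $|\nabla E_\sigma|\le1-3\gamma$ there.

For $|z|\ge\delta$, (H2) is (ii) with $\eta=E_\sigma-\tilde E$. If $|z|<\delta$, then $|p|\le|z|<\delta$. On $\mathcal D_{d-2\delta}$ the number $w=z+E_\sigma(P)-E_\sigma(P-p)$ then satisfies $|w-z|\le(1-3\gamma)|p|$. So $\operatorname{Re}w\le0$ and $|w|\ge3\gamma|z|$, and (H1) at $P-p$ gives (H2). ∎

### 3.2 Adding one shell

**Proposition 2.** There are $c_1>0$ and $C_1\ge1$ with the following property. Let $0<\rho\le1/4$, $M\ge1$, $\delta=\sigma^{2/3}$ and $3\delta<d$. Suppose $(\sigma,d,M)$ is controlled and, on $\mathcal D_d$,
$$|E_\sigma|\le b,\qquad|\nabla E_\sigma|\le1-4\gamma,\qquad|e|\,|\nabla E_\sigma|\le c_1\rho,\qquad\vartheta:=M^3\rho^{-2}\sigma^{1/30}\le c_1 .\tag{8}$$
Put $\sigma'=\rho\sigma$. Then $(\sigma',d-3\delta,C_1M)$ is controlled, and
$$|E_{\sigma'}-E_\sigma|\le\sigma,\qquad|\nabla E_{\sigma'}-\nabla E_\sigma|\le\sigma^{1/3}.$$

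It is essential that the new constant is linear in $M$ and that $C_1$ does not depend on $\rho$.

*Proof.* Put $\tau=\sigma^{9/10}$. For small $c_1$ we have $4\sigma\le\tau\le\delta$ and $\sigma\le\gamma\delta$. We verify the hypotheses of Lemma 1 for $H_{\sigma'}$ on $\mathcal D_{d-\delta}$, with $\tilde E=E_\sigma$ and $N=CM$.

Write $\mathcal H_{\sigma'}=\mathcal H_\sigma\otimes\hat{\mathcal F}$, where $\hat{\mathcal F}$ is the Fock space of the shell $\sigma'\le|k|<\sigma$. Let $\omega$ and $\xi$ be the total energy and momentum of the shell photons. They are multiplication operators with $|\xi|\le\omega$, and $\omega\ge\sigma'$ off the vacuum. Let $\hat A,\hat B$ be the shell fields. By (3),
$$\|\hat A_j\psi\|+\sigma^{-1}\|\hat B_j\psi\|\le C\sigma^{1/2}\|(\omega+\sigma)^{1/2}\psi\|.\tag{9}$$
Each field changes $\omega$ by at most $\sigma$. Decomposing the spectrum of $\omega$ into intervals of length $\sigma$, we also get $\|\hat A_j^2\psi\|\le C\sigma\|(\omega+\sigma)\psi\|$.

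Below, $Y_p$ and $V$ act on $\mathcal H_\sigma$, and $Y'_p$ is the weight on $\mathcal H_{\sigma'}$. Using $k\cdot G=0$, we have $H_{\sigma'}(P-p)=H^0+I$ with
$$H^0=H_\sigma(P-p-\xi)+\omega,\qquad I=e\hat A\cdot V(P-p-\xi)+\mu\big(\tfrac12e^2\hat A^2+e\,\mathbf s\cdot\hat B\big).$$
The operator $H^0$ is a direct integral over the configurations of shell photons. The interaction satisfies
$$\|I\psi\|\le C\sigma^{1/2}\|(\omega+\sigma)^{1/2}Y_p'\psi\|.\tag{10}$$

**Step 1: large spectral parameter.** Let $\operatorname{Re}z\le-|p|$ and $z\ne0$. Then $\operatorname{Re}(z-\omega)\le-|p+\xi|$. By (H2), the resolvent $R^0(z)=(H^0-E_\sigma(P)-z)^{-1}$ has norm at most $2M/(|z|+\omega)$ in each fibre. By (4) and (5),
$$\|(\omega+\sigma)^{1/2}Y'_pR^0(z)\|\le CM\tau^{-1/2}\quad\text{in all fibres with }|z|+\omega\ge\tau/2.\tag{11}$$

If $|z|\ge\tau/2$ and $|\eta|\le\sigma$, then (10) and (11) give
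$$\|(I-\eta)R^0(z)\|\le CM\sigma^{1/20}\le\tfrac12 .$$
So $H^0+I-E_\sigma-\eta-z$ is invertible on $D(H^0)$. Taking $z$ very negative shows that the operator sum $H^0+I$ equals its m-sectorial extension $H_{\sigma'}(P-p)$. Hence
$$\|(H_{\sigma'}(P-p)-E_\sigma(P)-\eta-z)^{-1}\|\le4M/|z|.$$
This proves (ii). Taking $p=0$, $\eta=\sigma$, and $z-\sigma$ in place of $z$, it also proves the bound in (i) for $|z|>\tau$.

From now on $p=0$, $z\in\Sigma_{\sigma'}$ and $|z|\le\tau$. Put
$$h=H_\sigma-E_\sigma,\qquad v=\nabla E_\sigma,\qquad\Gamma=V(P)-v,\qquad q=e\hat A-\xi .$$
Then
$$H_{\sigma'}-E_\sigma=h+(\omega+v\cdot q)+\Gamma\cdot q+\mu\big(\tfrac12q^2+e\,\mathbf s\cdot\hat B\big).\tag{12}$$
Let $\chi=1_{\omega\le\tau}$, $\bar\chi=1-\chi$ and $\tilde\chi=1_{\omega>\tau/2}$. By (9), $\|q_j\chi\|+\|\chi q_j\|\le C\tau$. Steps 2 and 3 take place on $\operatorname{Ran}\chi$.

**Step 2: the marginal term.** Let
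$$K=K_0+K_1,\qquad K_0=\omega-v\cdot\xi,\qquad K_1=e\,\chi\,v\cdot\hat A\,\chi .$$
These operators act on the shell only and have norm $O(\tau)$. We claim that $r=(h+K-z)^{-1}$ exists and
$$\|(\omega+|z|)\,r\|\le CM.\tag{13}$$

Let $Z=\{\zeta:\operatorname{Re}\zeta\le3\gamma\sigma',\ |\zeta|\ge\gamma\sigma'/4\}$. Since $\operatorname{Re}K_0\ge4\gamma\omega$ and $|K_0|\le2\omega$,
$$|K_0-\zeta|\ge c(\omega+|\zeta|)\qquad(\zeta\in Z).\tag{14}$$
By (8) and (9), $\|K_1\psi\|\le Cc_1\sigma'^{1/2}\|(\omega+\sigma')^{1/2}\psi\|$. Therefore, on $Z$,
$$\|K_1(K_0-\zeta)^{-1}\|\le Cc_1(\sigma'/|\zeta|)^{1/2}\le\tfrac12 .$$
So $Z$ lies in the resolvent set of $K$, and $\Delta(\zeta)=(K-\zeta)^{-1}-(K_0-\zeta)^{-1}$ satisfies
$$\|(\omega+|\zeta|)\Delta(\zeta)\|\le C(\sigma'/|\zeta|)^{1/2}.\tag{15}$$

By (H1) and $\rho\le1/4$, the function $f(\zeta)=(h+\zeta-z)^{-1}$ is holomorphic near the closure of $\mathbb C\setminus Z$. On this closure $\|f(\zeta)\|\le M/|\zeta-z|$. The integral $-\frac1{2\pi i}\oint f(\zeta)\otimes(K-\zeta)^{-1}d\zeta$ around $\operatorname{spec}K$ inverts $h+K-z=(h+\zeta-z)+(K-\zeta)$. The same holds for $K_0$. Subtracting and opening the contour gives
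$$r=(h+K_0-z)^{-1}-\frac1{2\pi i}\int_{\partial Z}f(\zeta)\otimes\Delta(\zeta)\,d\zeta ,$$
where $\partial Z$ is oriented as the boundary of $\mathbb C\setminus Z$.

The first term is a direct integral, and it satisfies (13) by (H1) and (14). For the second term we use
$$\frac{\omega+|z|}{\omega+|\zeta|}\le2+\frac{|\zeta-z|}{|\zeta|}.$$
By (15), its contribution to (13) is at most
$$CM\sigma'^{1/2}\int_{\partial Z}\Big(\frac2{|\zeta-z|}+\frac1{|\zeta|}\Big)\frac{|d\zeta|}{|\zeta|^{1/2}}\le CM\sigma'^{1/2}\int_{\partial Z}\big(|\zeta-z|^{-3/2}+|\zeta|^{-3/2}\big)|d\zeta|\le CM .$$
The last inequality holds because $0$ and $z$ have distance at least $\gamma\sigma'/4$ from $\partial Z$. This proves (13).

**Step 3: the centred velocity.** Let $g=(h+\tau)^{-1}$. By (H1) and (5), $\|Yg\|\le CM/\tau$ on $\mathcal D_d$, and $Yg$ is holomorphic there. Since $\partial_{P_j}g=-g\Gamma_jg$, Cauchy's estimate gives
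$$\|Yg\Gamma_jg\|\le\frac{CM}{\tau\delta}\qquad\text{on }\mathcal D_{d-\delta}.\tag{16}$$

Put $W_1=\Gamma\cdot\chi q\chi$ and $L=\tau+z-K$. Then $\|L\|\le C\tau$ and
$$r=g(1+Lr)=(1+rL)g,\qquad rW_1r=(1+rL)\,gW_1g\,(1+Lr).$$
By (16), $\|YgW_1g\|\le CM/\delta$. By (13) and (5), $\|Yr\|\le CM/\sigma'$. Consequently
$$\tau\|YrW_1r\|\le C\tau\Big(\frac{M\tau}{\sigma'}\Big)^2\frac M\delta=C\vartheta .\tag{17}$$

We also have $\|\tilde\chi L\psi\|\le C\|(\omega+|z|)\psi\|$. With (13) and $r=g(1+Lr)$, this gives
$$\|Y\tilde\chi r\|\le CM^2/\tau.\tag{18}$$

**Step 4: the full operator.** On $\operatorname{Ran}\chi\oplus\operatorname{Ran}\bar\chi$ define
$$T=(h+K)\oplus(H^0-E_\sigma+\sigma),\qquad R=(T-z)^{-1}=r\oplus R^0(z-\sigma).$$
Steps 1 and 2 give $\|R\|\le CM/|z|$. By (12), $H_{\sigma'}-E_\sigma=T+W_1+W_2$ on $D(T)=D(H^0)$, where
$$W_2=\mu\chi\big(\tfrac12q^2+e\,\mathbf s\cdot\hat B\big)\chi+(I-\chi I\chi)-\sigma\bar\chi .$$

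The operator $I$ changes $\omega$ by at most $2\sigma\le\tau/2$. So the last two terms vanish on $\operatorname{Ran}(1-\tilde\chi)$, and (10) gives
$$\|W_2\psi\|\le C\tau^2\|\psi\|+C\sigma^{1/2}\|(\omega+\sigma)^{1/2}Y_0'\tilde\chi\psi\|.$$
On $\operatorname{Ran}\chi$ we have $Y_0'\le CY$. Using (18) there and (11) on $\operatorname{Ran}\bar\chi$, we obtain
$$\|W_2R\|\le CM\tau^2/\sigma'+CM^2(\sigma/\tau)^{1/2}\le C\vartheta .$$

Let $a_i=W_iR$. These are bounded operators, and $Ra_1=rW_1r$. Since $\|W_i\chi\psi\|\le C\tau\|Y\psi\|$ for $i=1,2$, (17) gives $\|a_1^2\|+\|a_2a_1\|\le C\vartheta$. Thus $1-a_1$ is invertible for small $c_1$, and
$$(1+a_1+a_2)(1-a_1)=1+a_3,\qquad\|a_3\|\le C\vartheta\le\tfrac12 .$$
It follows that
$$(H_{\sigma'}-E_\sigma-z)^{-1}=(R-rW_1r)(1+a_3)^{-1}.$$
Its norm is at most $CM/|z|+C\vartheta/\tau\le CM/|z|$. This completes the bound in (i).

**Step 5: the rank.** Replace $K_1,W_1,W_2$ by $tK_1,tW_1,tW_2$ with $0\le t\le1$. Steps 2–4 apply unchanged, so the Riesz projection for $|z|=\gamma\sigma'/2$ is norm continuous in $t$.

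At $t=0$ the operator is a direct integral. In the vacuum fibre it equals $h$. In all other fibres it is uniformly invertible on the disc, by (H1) and Step 1. So the rank is $n$, and Lemma 1 completes the proof. ∎

### 3.3 Iteration

Fix $\rho=\min(1/4,C_1^{-90})$.

**Proposition 3.** For each $M_0\ge1$ the following holds for all sufficiently small $\sigma_0$, with a threshold independent of $U$ and $S$. Put $\delta_0=\sigma_0^{2/3}$. Suppose $(\sigma_0,6\delta_0,M_0)$ is controlled and $|E_{\sigma_0}|\le b-1$. Suppose also that $v_*=\sup|\nabla E_{\sigma_0}|+3\sigma_0^{1/3}$ satisfies
$$v_*\le1-4\gamma,\qquad v_*\sup_U|e|\le c_1\rho .$$
Then $E$ extends holomorphically to $\mathcal D_{\delta_0}$.

*Proof.* Set $\sigma_j=\rho^j\sigma_0$ and $M_j=C_1^jM_0$. The quantity $M_j^3\rho^{-2}\sigma_j^{1/30}$ is non-increasing in $j$, and it is at most $c_1$ for small $\sigma_0$. Moreover
$$\sum_j\sigma_j\le1,\qquad\sum_j\sigma_j^{1/3}\le3\sigma_0^{1/3},\qquad\sum_j3\sigma_j^{2/3}<5\delta_0 .$$
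By induction, (8) holds at every stage, and all the domains contain $\mathcal D_{\delta_0}$. There the holomorphic functions $E_{\sigma_j}$ converge uniformly. By (6), their limit equals $E$ at real points. ∎

To start the induction we use the following fact. Let $T$ be normal and invertible, and let $W$ be a form whose *relative size* $\||T|^{-1/2}W|T|^{-1/2}\|$ is at most $1/2$. Then the form sum satisfies $\|(T+W)^{-1}\|\le2\|T^{-1}\|$.

## 4. Proof of Theorem A

Take $S=\{|P|\le p_*\}$, $\gamma=(1-p_*)/8$ and $b=2$. For small $\sigma$, put $\delta=\sigma^{2/3}$ and
$$U=\{|e|<\sigma^2,\ |\mu-1|<\sigma^2\},\qquad\tilde E=\tfrac12P\cdot P .$$
On $\mathcal D_{8\delta}$ we have $|\nabla\tilde E|=|P|\le1-6\gamma$. At $u=(0,1)$, the operator $H_\sigma(P-p)-\tilde E$ is multiplication by
$$\nu_p=H_f-P\cdot(P_f+p)+\tfrac12|P_f+p|^2 .$$

Let $(p,z)$ be as in (i) or (ii) of Lemma 1, with $p=0$ in case (i). Except on the vacuum in case (i), where $\nu_0=0$, we have
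$$\operatorname{Re}(\nu_p-z)\ge4\gamma(H_f+|p|)+\tfrac12|P_f+p|^2\ge c|\nu_p| .$$
In all cases, therefore,
$$|\nu_p-z|\ge c(H_f+|P_f+p|^2+|z|).$$
In particular $|\nu_p-z|\ge c\sigma Y_p^2$.

By (4), moving $u$ within $U$ is a perturbation of relative size $O(\sigma)$. The shift $\eta$ in (ii) has relative size $O(\sigma/\delta)$. So the bounds in (i) and (ii) hold with $N$ independent of $\sigma$. The rank is $n$ at $u=(0,1)$, and hence everywhere by continuity.

By Lemma 1, $(\sigma,6\delta,M_0)$ is controlled, with $M_0$ independent of $\sigma$. Moreover $|E_\sigma|\le1$ and $|\nabla E_\sigma|\le1-6\gamma+\sigma^{1/3}$. Since $|e|<\sigma^2$, Proposition 3 applies for small $\sigma$.

Finally, conjugation by $(-1)^{\mathcal N}$, where $\mathcal N$ is the photon number, changes $e$ into $-e$. So $E$ is even in $e$. Also $\partial_{P_1}^2E(0,1,0)=1$. This gives the two power series in $\alpha$. ∎

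## 5. The spinless model at arbitrary charge

In this section $n=1$, $\mu=1$ and $e$ is real. We write $E_\sigma(P)=\inf\operatorname{spec}H_\sigma(P)$ and $E(P)=E_0(P)$.

### 5.1 A diamagnetic inequality with a remainder

The inequality $E(P)\ge E(0)$, the uniqueness statement below, and the representation in which we prove them are in Hiroshima [Hi]. The remainder in (19) is new. It is in the spirit of the positivity of the diffusion constant in Nelson's model [BS].

**Lemma 4.** For $0\le\sigma\le1$ and $P\in\mathbb R^3$,
$$E_\sigma(P)-E_\sigma(0)\ge\frac{|P|^2}{2+4\big(\sqrt{E_\sigma(P)}+|e|g_0\big)^2}.\tag{19}$$
Moreover, $\dim\ker(H(0)-E(0))\le1$.

*Proof.* Identify one-photon functions with transverse vector fields $\sum_\lambda f(k,\lambda)\epsilon(k,\lambda)$. Define the conjugation $(Jf)(k)=-\overline{f(-k)}$. It commutes with $|k|$, anticommutes with $k_j$, and satisfies $JG_j=-G_j$.

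Represent Fock space as $L^2$ of the Gaussian measure associated with the real space $\mathfrak h_{\mathbb R}=\{f:Jf=f\}$, so that $\Omega=1$. Absolute values refer to this representation.

*The kinetic term.* Let $X_j=P_{f,j}-eA_j$. Finite-particle vectors with compactly supported wave functions are analytic vectors for $X_j$, so they form a core.

The group $e^{itP_{f,j}}$ is the second quantization of an orthogonal group of $\mathfrak h_{\mathbb R}$. The group $e^{itA_j}$ is a Cameron–Martin translation, because $iG_j\in\mathfrak h_{\mathbb R}$. Both preserve positivity, and by Trotter's formula so does $e^{itX_j}$. Hence, for real $w$,
$$\operatorname{Re}\langle\psi,e^{it(X_j-w)}\psi\rangle\le\langle|\psi|,e^{itX_j}|\psi|\rangle .$$
Subtract both sides from $\|\psi\|^2$, divide by $t^2$, and let $t\to0$. For $\psi\in D(X_j)$ this shows that $|\psi|\in D(X_j)$ and
$$\|X_j|\psi|\|\le\|(X_j-w)\psi\|.\tag{20}$$

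*The field term.* Let $\psi\in D(Y)$ be normalized, and write $\psi=e^{i\theta}|\psi|$. The $\mathfrak h$-valued function $\mathsf D\psi=|k|^{1/2}a(\cdot)\psi$ is a weighted Gaussian gradient. Write
$$\mathsf D\psi=e^{i\theta}(x+iy)$$
with $\mathfrak h_{\mathbb R}$-valued $x,y$. The chain rule for this gradient [BH] gives $|\psi|\in D(H_f^{1/2})$ and $\mathsf D|\psi|=x$. Thus
$$\|H_f^{1/2}\psi\|^2=\|x\|^2+\|y\|^2,\qquad\|H_f^{1/2}|\psi|\|^2=\|x\|^2.\tag{21}$$
Together with (20) and (3), this shows that $|\psi|\in D(Y)$.

Put $\Pi=\langle\psi,X\psi\rangle\in\mathbb R^3$. Then $\|(P-X)\psi\|^2=|P-\Pi|^2+\|(X-\Pi)\psi\|^2$. So (20) and (21) give
$$\langle\psi,H_\sigma(P)\psi\rangle\ge\langle|\psi|,H_\sigma(0)|\psi|\rangle+\tfrac12|P-\Pi|^2+\|y\|^2.\tag{22}$$

*The mean momentum.* Let $\ell$ be a real unit vector. Multiplication by $\ell\cdot k/|k|$ is a self-adjoint contraction that anticommutes with $J$. Its quadratic form therefore vanishes on $\mathfrak h_{\mathbb R}$. Hence
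$$|\langle\psi,\ell\cdot P_f\psi\rangle|=\Big|\Big\langle x+iy,\frac{\ell\cdot k}{|k|}(x+iy)\Big\rangle\Big|\le2\|x\|\|y\| .$$

The function $f=|k|^{-1/2}\ell\cdot G$ has $\|f\|\le g_0$ and $Jf=-f$. So $\langle f,x\rangle_{\mathfrak h}$ is purely imaginary, and
$$|\langle\psi,\ell\cdot A\psi\rangle|=\Big|2\operatorname{Re}\int|\psi|\,\langle f,x+iy\rangle_{\mathfrak h}\Big|\le2g_0\|y\| .$$

Thus $|\Pi|\le2\beta\|y\|$ with $\beta=\|x\|+|e|g_0$. By Cauchy–Schwarz,
$$|P|^2\le(|P-\Pi|+2\beta\|y\|)^2\le(2+4\beta^2)\big(\tfrac12|P-\Pi|^2+\|y\|^2\big).$$
Insert this in (22), use $\|x\|^2\le\langle\psi,H_\sigma(P)\psi\rangle$, and take a minimizing sequence. This proves (19).

*Uniqueness.* By (22) and the Beurling–Deny criterion, $e^{-tH(0)}$ preserves positivity. Suppose it commutes with an indicator function $1_O$. Then $\psi=2\cdot1_O-1$ is a real element of $D(Y)$ with $|\psi|=1$. So $x=y=0$, and (21) forces $\psi=\pm\Omega$. The semigroup is thus irreducible, and the Perron–Frobenius theorem gives uniqueness [RS, §XIII.12]. ∎

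### 5.2 A uniform gap

Put $h_p=H_\sigma(-p)-E_\sigma(0)$ and $h=h_0$. By Lemma 4, $h_p\ge0$ for all real $p$.

Replacing $p$ by $p\pm t\mathbf e_j$ gives $h_p\mp tV_j(-p)+t^2/2\ge0$. With $t^2=2\lambda$, this becomes
$$\|(h_p+\lambda)^{-1/2}V_j(-p)(h_p+\lambda)^{-1/2}\|\le(2\lambda)^{-1/2}\qquad(\lambda>0).\tag{23}$$
Likewise,
$$h\le h+h_{2k}=2h_k+|k|^2.\tag{24}$$
Comparisons of this kind also appear in [Fu]. The next proof uses the pull-through compactness method of [GLL, HS].

**Lemma 5.** For all sufficiently small $\sigma>0$, the spectral subspace $\mathcal V_\sigma$ of $h$ for $[0,\sigma/2]$ is one-dimensional.

*Proof.* Let $\psi\in\mathcal V_\sigma$ be normalized. Put $R_k=(h_k+|k|)^{-1}$ and $V=V(0)$. We suppress the polarization index. The pull-through formula reads
$$a(k)\psi=R_k\big(a(k)h\psi-eG(k)\cdot V\psi\big)\qquad\text{for a.e. }|k|\ge\sigma .$$
It follows from the commutation relations and $k\cdot G=0$, by testing on finite-particle vectors with compact support. These form a core for $h_k$.

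We have $\|R_k\|\le1/\sigma$. Since $\mathcal N\le H_f/\sigma$, we also have $\|\mathcal N^{1/2}h^j\psi\|\le C_\sigma(\sigma/2)^j$. The formula can therefore be iterated, with remainder tending to zero in $L^2(dk)$:
$$a(k)\psi=G(k)\cdot F(k),\qquad F(k)=-e\sum_{j\ge0}R_k^{j+1}Vh^j\psi .$$

Let $\sigma\le|k|\le\Lambda$. By (24), $\|R_k(h+|k|)^{1/2}\|\le C|k|^{-1/2}$. With (23), this gives $\|R_kV_i\varphi\|\le C|k|^{-1/2}\|\varphi\|$ for $\varphi\in\mathcal V_\sigma$. Hence $\|a(k)\psi\|\le C|k|^{-1}1_{|k|\le\Lambda}$. Uniformly in $\sigma$ and $\psi$, we obtain
$$\langle\psi,\mathcal N\psi\rangle\le C,\qquad\int_{|k|<\varepsilon}\|a(k)\psi\|^2dk\le C\varepsilon .\tag{25}$$

Fix $\varepsilon>0$ and let $\sigma\le\varepsilon$. On the annulus $\varepsilon\le|k|\le\Lambda$, the resolvent identity and (5) give
$$\|R_k^{j+1}-R_{k'}^{j+1}\|\le C_\varepsilon(j+1)\varepsilon^{-j}|k-k'| .$$
Also $\|Vh^j\psi\|\le C(\sigma/2)^j$. So $F$ is Lipschitz on the annulus, uniformly in $\sigma$ and $\psi$.

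Partition the annulus into finitely many cells $O_l$, independent of $\sigma$ and $\psi$, on each of which $F$ varies by at most $\sqrt\varepsilon$. Let $\mathfrak k\subset\mathfrak h$ be the span of the functions $G_i1_{O_l}$, with orthogonal projection $\pi_{\mathfrak k}$. Regarding $\psi$ as a vector in $\mathcal F$,
$$\langle\psi,d\Gamma(1-\pi_{\mathfrak k})\psi\rangle=\operatorname{dist}\big(a(\cdot)\psi,\ \mathfrak k\otimes\mathcal F\big)^2\le C\varepsilon .$$
With (25), this shows that $\psi$ lies within $C\sqrt\varepsilon$ of a fixed finite-dimensional space: the states with at most $1/\varepsilon$ photons, all in $\mathfrak k$.

Thus every sequence of unit vectors $\psi_\sigma\in\mathcal V_\sigma$ with $\sigma\to0$ has a norm-convergent subsequence. By (6) and its proof, $\langle\psi_\sigma,H(0)\psi_\sigma\rangle\to E(0)$. By lower semicontinuity of the form, the limit is a ground state of $H(0)$.

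If $\dim\mathcal V_\sigma\ge2$ along a sequence $\sigma\to0$, we obtain two orthonormal ground states. This contradicts Lemma 4. ∎

## 6. Proofs of Theorem B and Corollary C

*Proof of Theorem B.* Fix $e_*\in\mathbb R$, and use the notation of Section 5 at this charge. Take $S=\{0\}$, $\gamma=1/8$ and $b=2+|e_*|+\frac12e_*^2\|G\|^2$. For small $\sigma$, put $\delta=\sigma^{2/3}$ and
$$U=\{|e-e_*|<\sigma^2,\ |\mu-1|<\sigma^2\}.$$
Let $\tilde E$ be the constant $\inf\operatorname{spec}H_\sigma(0)$ at $u_*=(e_*,1)$. The vacuum as a trial state gives $0\le\tilde E\le\frac12e_*^2\|G\|^2$.

For $(p,z)$ as in Lemma 1, we have $|h_p-z|\ge c(h_p+|z|)$. In case (i) this follows from Lemma 5, and in case (ii) from $h_p\ge0$. By (4), also $|h_p-z|\ge c\sigma Y_p^2$. On $\mathcal D_{8\delta}$,
$$H_\sigma(u,P-p)-\tilde E=h_p+P\cdot V(-p)+\tfrac12P\cdot P+\big[H_\sigma(u,P-p)-H_\sigma(u_*,P-p)\big],$$
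where $V$ is taken at $u_*$.

By (23) and (4), the last three terms have relative sizes $O(\delta\sigma^{-1/2})$, $O(\delta^2/\sigma)$ and $O(\sigma)$. The shift $\eta$ in (ii) has relative size $O(\sigma/\delta)$. All of these are $O(\sigma^{1/6})$. So the bounds in (i) and (ii) hold with $N$ independent of $\sigma$. The rank is one at $(u_*,0)$ by Lemma 5, and hence everywhere.

By Lemma 1, $(\sigma,6\delta,M_0)$ is controlled, with $M_0$ independent of $\sigma$. Moreover $|E_\sigma|\le b-1$ and $|\nabla E_\sigma|\le\sigma^{1/3}$. Thus $v_*\le4\sigma^{1/3}$, and Proposition 3 applies for small $\sigma$, however large $e_*$ is. This proves analyticity near $(e_*,1,0)$.

Letting $P\to0$ in (19) with $\sigma=0$ gives the middle inequality of (2). In particular $\partial_{P_1}^2E(e,1,0)>0$, so its reciprocal is real analytic in $e$. The first inequality of (2) holds because $E-P^2/2$ is an infimum of affine functions of $P$, and hence concave. The last follows from $E(e,1,0)\le\frac12e^2\|G\|^2$. ∎

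*Proof of Corollary C.* Dilating the photon momenta gives
$$E_\Lambda(e,\mu,P)=\mu^{-1}E_{\mu\Lambda}(e,1,\mu P),$$
where the subscript now denotes the ultraviolet cutoff. So the physical mass at bare mass $1/\mu$ is $\mu^{-1}m_{\rm eff}(e,\mu\Lambda)$. By Theorem B, this is analytic in $(e,\mu)$ near $\mu=1$ for every $\Lambda$. This proves part 1.

Lieb and Loss [LL] proved that the ground state energy $\inf_PE(e,1,P)=E(e,1,0)$ is $O(\Lambda^{12/7})$ at fixed $e$. Since $g_0^2=\Lambda/6\pi^2$, (2) gives part 2.

The physical mass equals $\Lambda f(\mu\Lambda)$, where $f(\lambda)=m_{\rm eff}(e,\lambda)/\lambda$. By part 1, $f$ is finite, positive and continuous. It tends to infinity as $\lambda\to0$, because $m_{\rm eff}\ge1$. It tends to infinity as $\lambda\to\infty$ by [Fu, Theorem B]. Its range is therefore $[\iota,\infty)$ with $0<\iota<\infty$, which proves part 3. ∎

## References

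- [AH] A. Abdesselam, D. Hasler, *Analyticity of the ground state energy for massless Nelson models*, Commun. Math. Phys. 310 (2012).
- [BBP] V. Bach, M. Ballesteros, A. Pizzo, *Existence and construction of resonances for atoms coupled to the quantized radiation field*, Adv. Math. 314 (2017).
- [BCFS] V. Bach, T. Chen, J. Fröhlich, I. M. Sigal, *The renormalized electron mass in non-relativistic quantum electrodynamics*, J. Funct. Anal. 243 (2007).
- [BFFS] M. Ballesteros, J. Faupin, J. Fröhlich, B. Schubnel, *Quantum electrodynamics of atomic resonances*, arXiv:1401.5708.
- [BH] N. Bouleau, F. Hirsch, *Dirichlet Forms and Analysis on Wiener Space*, de Gruyter, 1991.
- [BS] V. Betz, H. Spohn, *A central limit theorem for Gibbs measures relative to Brownian motion*, arXiv:math/0308193.
- [C] T. Chen, *Infrared renormalization in non-relativistic QED and scaling criticality*, J. Funct. Anal. 254 (2008).
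- [DP] W. Dybalski, A. Pizzo, *Coulomb scattering in the massless Nelson model II. Regularity of ground states*, arXiv:1302.5012.
- [FFS] J. Faupin, J. Fröhlich, B. Schubnel, *Analyticity of the self-energy in total momentum of an atom coupled to the quantized radiation field*, arXiv:1308.2504.
- [FP] J. Fröhlich, A. Pizzo, *Renormalized electron mass in nonrelativistic QED*, Commun. Math. Phys. 294 (2010).
- [Fu] S. Futakuchi, *The effective mass of the Pauli–Fierz electron: a cutoff-independent lower bound and the breakdown of mass renormalization*, arXiv:2610.34125.
- [GLL] M. Griesemer, E. H. Lieb, M. Loss, *Ground states in non-relativistic quantum electrodynamics*, Invent. Math. 145 (2001).
- [HH] D. Hasler, I. Herbst, *Absence of ground states for a class of translation invariant models of non-relativistic QED*, arXiv:math-ph/0702096.
- [Hi] F. Hiroshima, *Fiber Hamiltonians in non-relativistic quantum electrodynamics*, J. Funct. Anal. 252 (2007).
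- [HS] D. Hasler, O. Siebert, *Ground states for translationally invariant Pauli–Fierz models at zero momentum*, arXiv:2007.01250.
- [LL] E. H. Lieb, M. Loss, *Self-energy of electrons in non-perturbative QED*, in: Differential Equations and Mathematical Physics (Birmingham, AL, 1999), AMS/IP, 2000.
- [LMS1] M. Loss, T. Miyao, H. Spohn, *Lowest energy states in nonrelativistic QED: atoms and ions in motion*, J. Funct. Anal. 243 (2007).
- [LMS2] M. Loss, T. Miyao, H. Spohn, *Kramers degeneracy theorem in nonrelativistic QED*, Lett. Math. Phys. 89 (2009).
- [P] A. Pizzo, *One-particle (improper) states in Nelson's massless model*, Ann. Henri Poincaré 4 (2003).
- [RS] M. Reed, B. Simon, *Methods of Modern Mathematical Physics IV*, Academic Press, 1978.
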